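\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\tto}{\Rightarrow}
\newcommand{\pview}[1]{\ulcorner #1\urcorner}
\newcommand{\lf}[1]{\underline{#1}}
\newcommand{\nd}[2]{\langle #1,#2\rangle}
\newcommand{\ch}{\mathsf{ch}}

\newtheorem{lemma}{\textsc{Lemma}}
\newtheorem{theorem}{\textsc{Theorem}}
\newtheorem{definition}{\textsc{Definition}}
\newtheorem{proposition}{\textsc{Proposition}}
\newtheorem{corollary}{\textsc{Corollary}}

\begin{document}
\title{The exact length of the longest interaction\\ in arena game semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the maximal length $N_d(n,p)$ of an interaction between bounded strategies in Hyland-Ong games, for all sizes $n,p$ and all depths $d$. It is one more than twice the number of leaves of an explicit binary tree. At depth three this proves a formula conjectured by Clairambault. At higher depths it gives a tower of exponentials whose top exponent is known up to an absolute additive constant. The maximum is attained by simply typed $\lambda$-terms, and it stops growing exactly at depth $\min(n,p)+1$. The proof replaces cut elimination with a transformation of trees that describes, without loss, the effect of raising the sizes and the depth by one.
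\end{abstract}

\section{Introduction}

In game semantics \cite{ho}, running a program on its arguments amounts to letting two strategies interact. For the $\lambda$-calculus, the hidden moves of the interaction are the steps of head linear reduction \cite{dhr}. The same framework accommodates control, non-determinism and ground references, so a bound on interactions limits the running time in many languages at once.

Let $N_d(n,p)$ be the greatest length of an interaction between strategies of sizes $n$ and $p$ through an arena of depth $d-1$. Write $2_0^x=x$ and $2_{j+1}^x=2^{2_j^x}$, and take logarithms in base $2$. Clairambault \cite{c11} proved that
\[
N_d(n,p)\le 2_{d-2}^{n(p+1)},
\]
and conjectured from machine computations that $N_3(n,p)=2\frac{p^n-1}{p-1}+1$ for $p\geq 2$. His later work \cite{c13,c15} lowers the top exponent to about $n\log p$, and shows that $N_d(n,p)=2_{d-2}^{\Theta(n\log p)}$ for each fixed $d\geq 3$.

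We compute $N_d(n,p)$ itself, for all $d\geq 2$ and $n,p\geq 1$ (Theorem~\ref{exact}). The conjecture is the case $d=3$. The formula shows that $N_d(n,p)$ increases strictly with $d$ up to $d=\min(n,p)+1$ and is constant afterwards. For $4\le d\le\min(n,p)+1$ it yields
\[
2_{d-3}^{X-1}\le N_d(n,p)\le 2_{d-3}^{X+3},
\qquad X=\kappa_q\,q^{\,n-d+2}+\log q,\quad q=p-d+3,
\]
where $\kappa_q\in(1-1/q,1]$ is an explicit limit (Theorem~\ref{tower}). Thus the exponent one level below $n\log p$ is determined up to an additive constant, uniformly in all three parameters. The main theorem of \cite{c11} also bounds the reductions of arbitrary \emph{agents}, the trees that represent intermediate states of an interaction. We solve that extremal problem exactly as well (Theorem~\ref{general}).

\paragraph{Outline.} Section~2 fixes the definitions, and Section~3 reduces the problem to rewriting on agents. Section~4 proves an upper and a lower bound, shows that they coincide, and draws the consequences, including those for head linear reduction. The numerical estimates are proved in the appendix.

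\paragraph{Related works.} Interactions between bounded strategies are finite by results of Coquand \cite{coquand} and of Clairambault and Harmer \cite{totality}. Agents and their correspondence with interactions are due to Clairambault \cite{c11}; they are called skeletons in \cite{c13,c15}, from which we also take the notion of embedding. His upper bounds adapt the cut elimination method used for $\beta$-reduction by Beckmann \cite{beckmann}, after Schwichtenberg \cite{schwichtenberg}. We keep the rule \textsc{Red} of \cite{c11}, but index it by trees instead of numbers, and we have no cut rule. Our operation on trees resembles Gentzen's lifting of ordinal bounds by exponentiation \cite{gentzen}. Aschieri \cite{aschieri} bounds interactions in terms of an additional parameter, the backtracking level. His bound can be far smaller for particular strategies, and is complementary to the worst case determined here.

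\section{Arena game semantics}

We work in the setting of \cite{c11}.

\subsection{Arenas and plays}

An \textbf{arena} is a set of moves, each belonging to Opponent ($O$) or Player ($P$), with a set of initial $O$-moves and an enabling relation between moves of opposite polarity. No move enables an initial move. The arena has \textbf{depth} at most $e$ if each enabling path from an initial move has at most $e$ edges. The arena $A\tto B$ is the disjoint union of $A$, with polarities reversed, and $B$. Its initial moves are those of $B$, and they enable the initial moves of $A$.

A \textbf{play} is an alternating sequence of moves in which each non-initial move points to an earlier move that enables it. Its \textbf{$P$-view} is given by $\pview{sm}=\pview{s}m$ if $m$ is a $P$-move, $\pview{sm}=m$ if $m$ is initial, and $\pview{s_1ms_2m'}=\pview{s_1}mm'$ if $m'$ is an $O$-move pointing to $m$.

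\subsection{Strategies and interactions}

A \textbf{strategy} is a set of even-length plays closed under even-length prefixes. It has \textbf{size} at most $n$ if all its $P$-moves point into the current $P$-view and $|\pview{s}|\le 2n$ for each of its plays $s$. It is \textbf{innocent} if it is generated by a partial function giving the next move and its pointer from the current $P$-view.

An \textbf{interaction} of $\sigma:A\tto B$ and $\tau:B\tto C$ is a sequence with pointers over the three arenas whose restrictions to $A\tto B$, $B\tto C$ and $A\tto C$ are respectively a play of $\sigma$, a play of $\tau$, and a play. It is \textbf{passive} if the last restriction contains no $O$-move after its initial one.

For $n,p\geq1$ and $d\geq2$, we let $N_d(n,p)$ be the supremum of the lengths of passive interactions where $\tau$ has size at most $n$, $\sigma$ has size at most $p$, and $B$ has depth at most $d-1$.\footnote{Both the opening move and the closing external move are counted, in agreement with the conjecture of \cite{c11}. The definition by pointer structures used in \cite{c15} omits the closing move, and gives a value smaller by one.} Without the condition on $B$, we write $N(n,p)$.

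\section{Pointer structures and agents}

\subsection{Agents}

An \textbf{agent} is a finite unordered rooted tree with natural numbers on its nodes and edges. We write $a=n[\Gamma]$, where $n$ is the root label and $\Gamma$ lists the children. An entry $\{e\}c$ of $\Gamma$ is a child $c$ attached by an edge labelled $e$. A \emph{subtree} consists of a node and all its descendants. Put
\[
a\cdot_e b=n[\Gamma,\{e\}b],\qquad a^-=(n-1)[\Gamma]\quad(n\geq1).
\]
Reduction is defined by
\[
a\leadsto c\cdot_{e-1}a^-\qquad\text{if } n\geq1,\ \{e\}c\in\Gamma \text{ and } e\geq1 .
\]
We write $N(a)$ for the supremum of the lengths of reduction sequences from $a$.

\subsection{Simulation}

The following equality is stated in \cite{c11}. We give a proof, since an exact count needs both inequalities and the construction is used again in Section~\ref{hlr}.

\begin{proposition}\label{simulation}
For $n,p\geq1$ and $d\geq2$, we have $N_d(n,p)=N(n[\{d\}p[]])+1$. The same holds if only innocent strategies are allowed.
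\end{proposition}

\begin{proof}
Consider a pointer function $f$ on $\{1,\dots,k\}$, with $0\le f(i)<i$. Following \cite{coquand}, put $W_{-1}=\emptyset$, $W_0=\{0\}$ and $W_i=W_{f(i)-1}\cup\{i\}$. Put $\delta(0)=0$ and $\delta(i)=\delta(f(i))+1$. Let $b_i$ be $n$ for even $i$ and $p$ for odd $i$. Call $f$ \emph{admissible} if
\[
f(i)\in W_{i-1},\qquad |W_{i-1}|\le b_{i-1},\qquad \delta(i)\le d\qquad(1\le i\le k).
\]
In that case all elements of $W_i$ have the parity of $i$. Define $a_0=n[\{d\}p[]]$, $c_0=p[]$, $c_i=a_{i-1}^-$ and $a_i=c_{f(i)}\cdot_{d-\delta(i)}c_i$. Induction on $i$ gives
\[
a_i=(b_i+1-|W_i|)\bigl[\{d-\delta(j)\}c_j : j\in W_i\bigr].
\]
So the admissible choices of $f(i+1)$ give precisely the reducts of $a_i$. Hence $N(a_0)$ is the supremum of the lengths of admissible functions.

A nonempty passive interaction $u$ starts with an initial move $u_0$ of $C$, followed by a maximal block $u_1\dots u_k$ of moves of $B$. So far the restrictions to $A\tto B$ and $B\tto C$ have lengths $k$ and $k+1$. One of these is odd, so there is a further move $u_{k+1}$, which is a $P$-move in $C$ if $k$ is even and in $A$ if $k$ is odd. Both restrictions then wait for an $O$-move. No move of $B$ is an $O$-move in both, so by passivity $u$ ends there.

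Let $u_i$ point to $u_{f(i)}$. After $u_i$, for $i\le k$, the strategy due to play has size at most $b_i$. Its $P$-view has length $2|W_i|-1$, and the $O$-moves in this view are indexed by $W_i$. Since it does play, $f(i+1)\in W_i$ and $|W_i|\le b_i$. The depth of $B$ gives $\delta(i)\le d$ for $i\le k$. The last move points to $u_0$ or to an initial move of $B$, so $\delta(k+1)\le2\le d$. Thus $f$ is admissible, of length $|u|-1$.

Conversely, let $f$ be admissible of length $k+1$. Reset $f(k+1)$ to $\min W_k$. This is $0$ if $k$ is even, and an index $j$ with $f(j)=0$ if $k$ is odd. Let $B$ have moves $1,\dots,k$, the odd ones belonging to $O$, where $i$ is initial if $f(i)=0$ and is enabled by $f(i)$ otherwise. It has depth at most $d-1$. Let $0$ be the initial move of $C$. Let $k+1$ be a $P$-move of $C$ enabled by $0$ if $k$ is even, and an initial move of $A$ if $k$ is odd.

The sequence $0,1,\dots,k+1$ with pointers $f$ has restrictions to $A\tto B$ and $B\tto C$. Their even-length prefixes form strategies of sizes at most $p$ and $n$, of which the sequence is a passive interaction. No move occurs twice, so the replies are a function of the $P$-view. The innocent strategies generated by these functions contain the same plays and obey the same size bounds.
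\end{proof}

\section{Length of interactions}

Let $a^+$ be the agent obtained by adding $1$ to \emph{all} labels of $a$, on nodes and on edges. If $a=n[\Gamma]$, we write $a^+=(n+1)[\Gamma^+]$. Note that $(a^+)^-=(a^-)^+$ when $n\geq1$, and that $a\leadsto a'$ implies $a^+\leadsto (a')^+$.

Think of a step $a\leadsto c\cdot_{e-1}a^-$ as a call to $c$ with continuation $a^-$. In $a^+$, each callee has one spare unit of size and one of depth, which is just enough to return to its caller. A single run of $a^+$ can therefore explore a reduct of $a$ and afterwards $a^-$, traversing a whole binary tree. We show that nothing better is possible. To iterate the argument, we must keep track of the binary trees themselves and not only of their sizes.

\begin{definition}
A \textbf{plan} is a leaf $\lf k$, with $k\in\mathbb N$, or a pair $\nd lr$ of plans. It is \textbf{plain} if all its leaves are $\lf0$. We write $|t|$ for the number of leaves of $t$, and $\ell(t)$ for the number of edges on its leftmost branch. Put
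\[
V_0(K)=\lf0,\qquad V_{j+1}(K)=\nd K{V_j(K)},\qquad R_j=V_j(\lf0).
\]
The \textbf{lifting} of a plan $t$ over a plan $K$ is defined by
\[
E(\lf k,K)=V_{k+1}(K),\qquad
E(\nd lr,K)=\nd{E(l,E(r,K))}{E(r,K)}.
\]
\end{definition}

\begin{lemma}\label{spine}
Going $2|t|-1$ times to the left from the root of $E(t,K)$ leads to $K$. If $K$ is plain, so is $E(t,K)$.
\end{lemma}

\begin{proof}
By induction on $t$. A leaf requires one step, and $\nd lr$ requires $1+(2|l|-1)+(2|r|-1)$ steps.
\end{proof}

\subsection{Upper bound}

\begin{definition}
The relation $a\preceq t$, read ``$t$ bounds $a$'', is generated by three rules.
\begin{itemize}
\item \textsc{Base.} If $a$ has no reduct and its root is at most $k$, then $a\preceq\lf k$.
\item \textsc{Red.} If $a$ has positive root, $a^-\preceq r$, and $a'\preceq l$ for every reduct $a'$ of $a$, then $a\preceq\nd lr$.
\item \textsc{Skip.} If $a\preceq l$, then $a\preceq\nd lr$.
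\end{itemize}
\end{definition}

By induction on derivations, $a\preceq t$ implies $N(a)\le\ell(t)$. By \textsc{Base} and \textsc{Skip}, an agent with root $0$ is bounded by every plan. By \textsc{Skip} and Lemma~\ref{spine},
\begin{equation}\label{skip}
b\preceq K\quad\text{implies}\quad b\preceq E(t,K).
\end{equation}

A \textbf{padding} of $a$ is obtained by grafting, at any nodes of $a$, new children $\{e\}z$ such that $e=0$ or $z$ has root $0$.

\begin{lemma}[Padding lemma]\label{padding}
If $t$ is plain, $a\preceq t$, and $b$ is a padding of $a$, then $b\preceq t$.
\end{lemma}

\begin{proof}
By induction on the derivation. For \textsc{Base}, both roots are $0$ because $t$ is plain. \textsc{Skip} is immediate. For \textsc{Red}, $b^-$ is a padding of $a^-$. A reduct of $b$ through an old child is a padding of the corresponding reduct of $a$, and a reduct through a new child has root $0$.
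\end{proof}

\begin{lemma}[Upper lifting lemma]\label{upper}
Let $K$ be plain. If $a\preceq t$, and $c^+\preceq K$ for every proper subtree $c$ of $a$, then $a^+\preceq E(t,K)$.
\end{lemma}

\begin{proof}
We use induction on the derivation of $a\preceq t$, for all $K$ at once. Let $a=n[\Gamma]$. For $\{e\}c\in\Gamma$, the padding lemma gives
\begin{equation}\label{jump}
c^+\cdot_e z\preceq K\qquad\text{if $e=0$ or $z$ has root $0$.}
\end{equation}
\begin{itemize}
\item \textsc{Base.} Here $t=\lf k$ with $n\le k$, and either $n=0$ or all edges at the root of $a$ are labelled $0$. For $1\le i\le n+1$, the reducts of $i[\Gamma^+]$ are the agents $c^+\cdot_e(i-1)[\Gamma^+]$ with $\{e\}c\in\Gamma$. In each of them $e=0$ or $i=1$, so \eqref{jump} applies. Starting from $0[\Gamma^+]\preceq V_{k-n}(K)$, we obtain $a^+\preceq V_{k+1}(K)$ by $n+1$ uses of \textsc{Red}.

\item \textsc{Red.} Here $t=\nd lr$. Put $K'=E(r,K)$, which is plain. The agents $a^-$ and $a$ have the same proper subtrees, so the induction hypothesis gives $(a^+)^-=(a^-)^+\preceq K'$. It remains to bound by $E(l,K')$ each reduct $b=c^+\cdot_e(a^-)^+$ of $a^+$, where $\{e\}c\in\Gamma$.

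If $e=0$, then $b\preceq K$ by \eqref{jump}, and we apply \eqref{skip} twice.

If $e\geq1$, then $b=(a')^+$ for the reduct $a'=c\cdot_{e-1}a^-$ of $a$, and $a'\preceq l$ is a premise. A proper subtree $x$ of $a'$ is either $a^-$ or a proper subtree of $a$. In the first case we have just shown that $x^+\preceq K'$, and in the second this follows from \eqref{skip}. The induction hypothesis, applied with $K'$, gives $b\preceq E(l,K')$.

\item \textsc{Skip.} Here $t=\nd lr$ and $a\preceq l$. By \eqref{skip}, the induction hypothesis applies with $E(r,K)$ in place of $K$. It gives $a^+\preceq E(l,E(r,K))$, and we conclude by \textsc{Skip}.\qedhere
\end{itemize}
\end{proof}

\subsection{Lower bound}

\begin{definition}
The relation $a\succeq t$, read ``$a$ realises $t$'', is defined as follows.
\begin{itemize}
\item $a\succeq\lf k$ if the root of $a$ is at least $k$.
\item $a\succeq\nd lr$ if $a'\succeq l$ for some reduct $a'$ of $a$, and $a^-\succeq r$.
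\end{itemize}
\end{definition}

Clearly $a\succeq t$ implies $N(a)\geq\ell(t)$. We say that $n[\Gamma]$ \textbf{embeds} in $n'[\Gamma']$ if $n\le n'$ and, for each $\{e\}c\in\Gamma$, there is $\{e'\}c'\in\Gamma'$ such that $e\le e'$ and $c$ embeds in $c'$. Different children may use the same $c'$.

\begin{lemma}[Embedding lemma]\label{embedding}
If $a$ embeds in $b$, then $N(a)\le N(b)$, and $b$ realises every plan that $a$ realises.
\end{lemma}

\begin{proof}
A step $a\leadsto c\cdot_{e-1}a^-$ is matched by a step $b\leadsto c'\cdot_{e'-1}b^-$, with $\{e'\}c'$ as in the definition. Then $a^-$ embeds in $b^-$, and the first reduct embeds in the second. The two claims follow by induction on the reduction sequence and on the plan.
\end{proof}

\begin{lemma}[Lower lifting lemma]\label{lower}
Suppose that $a\succeq t$, and that $a$ has a child $\{e\}c$ with $c^+\cdot_e z\succeq K$ for every agent $z$. Then $a^+\succeq E(t,K)$.
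\end{lemma}

\begin{proof}
We use induction on $t$, for all $a=n[\Gamma]$ and $K$ at once.

Let $t=\lf k$, so that $n\geq k$. Each $i[\Gamma^+]$ with $i\geq1$ has a reduct $c^+\cdot_e z$, which realises $K$. From $(n-k)[\Gamma^+]\succeq\lf0$ we therefore reach $a^+\succeq V_{k+1}(K)$ in $k+1$ steps.

Let $t=\nd lr$, and put $K'=E(r,K)$. The induction hypothesis gives $(a^-)^+\succeq K'$. Choose a reduct $a'=b\cdot_g a^-$ of $a$ that realises $l$. It has the child $\{g\}a^-$, and $(a^-)^+\cdot_g z\succeq K'$ for every $z$ by the embedding lemma. The induction hypothesis now gives $(a')^+\succeq E(l,K')$. Since $a^+\leadsto(a')^+$ and $(a^+)^-=(a^-)^+$, we get $a^+\succeq\nd{E(l,K')}{K'}$.
\end{proof}

\subsection{Exact values}

The two lifting lemmas produce the same plan, and their hypotheses can be met together on agents without branching. For a nonempty word $w$ of natural numbers, define the \textbf{chain} $\ch_d(w)$ by $\ch_d(n)=n[]$ and $\ch_d(n,w)=n[\{d\}\ch_d(w)]$. We write $w\pm j$ for the entrywise sum or difference, and call $w$ positive if all its entries are.

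\begin{definition}
The plans $T_d(w)$ are given for $d=1$ by $T_1(n)=\lf n$ and $T_1(n,w)=V_n(T_1(w))$. For $d\geq2$ and positive words, they are given by
\[
T_d(n)=R_n,\qquad T_d(n,w)=E\bigl(T_{d-1}(n-1,w-1),\,T_d(w)\bigr).
\]
If $d\geq2$ and $w$ contains a zero, let $v$ be the part of $w$ before its first zero. Then $T_d(w)$ is $T_d(v)$, or $\lf0$ if $v$ is empty.
\end{definition}

By Lemma~\ref{spine}, $T_d(w)$ is plain whenever $d\geq2$.

\begin{proposition}\label{chains}
For $d\geq1$ we have $\ch_d(w)\preceq T_d(w)$. If $w$ has length at least $2$, then also $\ch_d(w)\succeq T_d(w)$, and therefore $N(\ch_d(w))=\ell(T_d(w))$.
\end{proposition}

\begin{proof}
Let $d=1$. We prove both relations for all $w$, allowing extra children with edge label $0$ at the root. We use induction on the length of $w$, then on its first entry. If $w=(n)$, the agent has root $n$ and no reduct. If the first entry is $0$, the plan is $\lf0$. Otherwise $w=(n,w')$ with $n\geq1$, and the agent $a$ has the single reduct $\ch_1(w')\cdot_0a^-$. As $T_1(w)=\nd{T_1(w')}{T_1(n-1,w')}$, the induction hypothesis gives both relations.

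For $d\geq2$ we use induction on $d$, then on the length of $w$. Note first, by induction on $n$, that
\begin{equation}\label{comb}
n[]\preceq R_n,\qquad n[\{e\}z]\succeq R_n\quad\text{for all $e\geq1$ and all $z$.}
\end{equation}
This settles words of length one. Words beginning with $0$ are trivial. If the first zero of $w$ follows a nonempty prefix $v$, then $\ch_d(w)$ is a padding of $\ch_d(v)$. The upper relation then follows from Lemma~\ref{padding}. The lower one follows from Lemma~\ref{embedding}, or from \eqref{comb} if $v$ has length one.

Finally let $w=(n,w')$ be positive. Put $a=\ch_{d-1}(w-1)$, $t=T_{d-1}(w-1)$ and $K=T_d(w')$. Then $a^+=\ch_d(w)$, and by induction $a\preceq t$ and $a\succeq t$.

If $c$ is a proper subtree of $a$, then $c^+=\ch_d(v)\preceq T_d(v)$ for a suffix $v$ of $w'$. Repeated use of \eqref{skip} gives $c^+\preceq K$, so $a^+\preceq E(t,K)$ by Lemma~\ref{upper}.

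The child $\{d-1\}c$ of $a$ has $c^+=\ch_d(w')$. For every $z$ we have $c^+\cdot_{d-1}z\succeq K$, by induction and Lemma~\ref{embedding}, or by \eqref{comb} if $w'$ has length one. So $a^+\succeq E(t,K)$ by Lemma~\ref{lower}.
\end{proof}

\begin{theorem}[Exact length]\label{exact}
For all $n,p\geq1$ and $d\geq2$,
\[
N_d(n,p)=2\,|T_{d-1}(n-1,p-1)|+1,
\]
and this length is attained by innocent strategies. The plans involved are determined, for $d\geq 1$ and $n,p\geq 0$, by
\begin{gather*}
T_1(n,p)=V_n(\lf p),\qquad T_d(0,p)=\lf0,\qquad T_d(n,0)=R_n,\\
T_{d+1}(n+1,p+1)=E(T_d(n,p),R_{p+1}).
\end{gather*}
\end{theorem}

\begin{proof}
Propositions~\ref{simulation} and~\ref{chains} give $N_d(n,p)=\ell(T_d(n,p))+1$. Apply Lemma~\ref{spine}, with $\ell(R_p)=1$.
\end{proof}

To evaluate the formula, define $\alpha(\lf k)=k+1$, $\beta(\lf k)=1$ and
\[
\alpha(\nd lr)=(\alpha(l)+1)\alpha(r),\qquad
\beta(\nd lr)=(\alpha(l)+1)\beta(r)+\beta(l).
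\]
Induction on $t$ gives
\begin{equation}\label{affine}
|E(t,K)|=\alpha(t)|K|+\beta(t).
\end{equation}

\begin{corollary}[Small depths]\label{small}
For $n,p\geq1$,
\[
N_2(n,p)=2n+1,\qquad N_3(n,p)=2(1+p+\dots+p^{n-1})+1 .
\]
For $i\geq0$ and $q\geq1$,
\[
N_4(i+2,q+1)=2\bigl((q+1)\alpha_i+\beta_i\bigr)+1,
\]
where $\alpha_0=\beta_0=1$ and, with $x_i=(1+\alpha_i)^{q-1}$,
\begin{equation}\label{rec}
\alpha_{i+1}=(x_i+1)\alpha_i,\qquad
\beta_{i+1}=(x_i+1)\beta_i+x_i+\beta_i\frac{x_i-1}{\alpha_i}.
\end{equation}
\end{corollary}

\begin{proof}
The plan $T_1(n-1,p-1)$ has $n$ leaves, which gives $N_2$. Next put $t_i=T_2(i,q-1)$. We have
\[
t_0=\lf0,\qquad t_{i+1}=\nd{V_{q-1}(t_i)}{t_i}.
\]
For $q=1$ this is the recursion for $R_i$. For $q\geq2$ it follows by unfolding $t_{i+1}=E(V_i(\lf{q-2}),R_{q-1})$ once. Hence $|t_{i+1}|=q|t_i|+1$, which gives $N_3$.

For any $t$ and $j$, induction on $j$ shows that $\alpha(V_j(t))=x$ and $\beta(V_j(t))=x+\beta(t)(x-1)/\alpha(t)$, where $x=(1+\alpha(t))^j$. So $\alpha_i=\alpha(t_i)$ and $\beta_i=\beta(t_i)$ satisfy \eqref{rec}. The formula for $N_4$ follows from \eqref{affine} applied to $T_3(i+1,q)=E(t_i,R_q)$.
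\end{proof}

The formula for $N_3$ is the conjecture of \cite{c11}. That paper also observes that depths beyond $\min(2n,2p+1)$ are useless. The true threshold is about half of this.

\begin{corollary}[Saturation]\label{saturation}
For $n,p\geq1$, the number $N_d(n,p)$ is strictly increasing in $d$ for $2\le d\le\min(n,p)+1$. It equals $N(n,p)$ for all $d\geq\min(n,p)+1$.
\end{corollary}

\begin{proof}
By induction on $\min(n,p)\geq0$, the plan $T_d(n,p)$ is the same for all $d>\min(n,p)$. The upper bound in Proposition~\ref{simulation} uses only the depth of the pointer chains that actually occur, which is finite. This proves the second claim.

For the first, we observe that if $a\succeq s$ and $a\preceq t$ with $s,t$ plain, then $s=t$ or $|s|<|t|$. This is clear when $s$ is a leaf. Otherwise $a$ has a reduct, so the derivation of $a\preceq t$ ends with \textsc{Skip} or \textsc{Red}, and we use induction on it. \textsc{Skip} gives a strict inequality, and for \textsc{Red} we compare the two components separately.

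We now show that $N_d(n,p)<N_{d+1}(n,p)$ for $2\le d\le\min(n,p)$, by induction on $d$. The case $d=2$ follows from Corollary~\ref{small}. If the inequality holds at $(d,n,p)$, then $T_d(n,p)\neq T_{d+1}(n,p)$. The chain $\ch_{d+1}(n,p)$ realises the first plan, by Lemma~\ref{embedding}, and is bounded by the second. So $|T_d(n,p)|<|T_{d+1}(n,p)|$. By Theorem~\ref{exact}, this is the inequality at $(d+1,n+1,p+1)$.
\end{proof}

For example, $T_3(2,2)=\nd{\nd{K_3}{K_2}}{K_1}$, where $K_0=R_2$ and $K_{i+1}=\nd{K_i}{\lf0}$. This plan has $\alpha=245$ and $\beta=757$, so $N_5(4,4)=2(4\cdot245+757)+1=3475$. The values of $N_d(4,4)$ for $d=2,3,4,5$ are $9$, $171$, $2609$, $3475$. Those of $N(n,n)$ for $n=1,2,3,4$ are $3$, $7$, $31$, $3475$.

\subsection{Growth}

By Corollaries~\ref{small} and~\ref{saturation}, the only range left to estimate is $4\le d\le\min(n,p)+1$. For $q\geq2$, let $\kappa_q=\lim_{i\to\infty}q^{-i}\log\alpha_i$, with $\alpha_i$ as in \eqref{rec}.

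\begin{theorem}[Top exponent]\label{tower}
The limit $\kappa_q$ exists, and $1-1/q<\kappa_q\le1$. Let $4\le d\le\min(n,p)+1$, and put $q=p-d+3$ and $X=\kappa_q\,q^{\,n-d+2}+\log q$. Then
\[
2_{d-3}^{X-1}\le N_d(n,p)\le2_{d-3}^{X+3}.
\]
\end{theorem}

We turn to arbitrary agents. Let $G_d(m,h)$ be the maximum of $N(a)$ over agents with edge labels at most $d$, node labels at most $m$, and at most $h$ nodes on each branch. For agents with $h$ nodes in all, the bound of \cite{c11} is $2_{d-1}^{mh-1}$. The later bounds \cite{c13,c15} have a top exponent of order $h\log m$. Write $m^{\times h}$ for the word made of $h$ copies of $m$.

\begin{theorem}[Arbitrary agents]\label{general}
For $d,m\geq1$ and $h\geq2$,
\[
G_d(m,h)=\ell(T_d(m^{\times h})),
\]
and the maximum is attained by an agent with $h$ nodes. If $3\le d<m$, then
\[
2_{d-2}^{Y}\le G_d(m,h)\le2_{d-2}^{4Y},\qquad Y=(m-d+1)^{h-1}\log(m-d+3).
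\]
If $3\le m\le d$, then
\[
2_{m-3}^{(h+1)!}\le G_d(m,h)\le2_{m-3}^{16(h+1)!}.
\]
\end{theorem}

Both theorems are proved in the appendix, which also gives closed formulas for $G_d(m,h)$ when $\min(d,m)\le2$.

\subsection{Application to head linear reduction}\label{hlr}

We consider simply typed $\lambda$-terms over one base type $\bot$, possibly with free variables. The level of a type is given by $lv(\bot)=0$ and $lv(A\to B)=\max(lv(A)+1,lv(B))$. A \textbf{game situation} is a term $S\,U_1\dots U_r$ in which $S$ and the $U_j$ are $\beta$-normal and $\eta$-long. The size of the strategy of such a normal form is the height of its B\"ohm tree, counted in nodes. By the theorem of Danos, Herbelin and Regnier \cite{dhr}, the substitution steps in the head linear reduction of a game situation correspond one to one to the hidden moves in the passive interaction of $S$ with the tuple of the $U_j$.

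\begin{corollary}\label{situations}
Let $n,p\geq1$ and $d\geq2$. Consider game situations in which $S$ has B\"ohm height at most $n$, and each $U_j$ has B\"ohm height at most $p$ and a type of level at most $d-1$. The longest head linear reduction among them has exactly $N_d(n,p)-2$ steps.
\end{corollary}

\begin{proof}
A passive interaction has two moves that are not hidden, which gives the upper bound. For the converse, take an admissible function $f$ of length $k+1=N_d(n,p)-1$, as in Proposition~\ref{simulation}. For $0\le i\le k$, let $J_i$ list the indices $1\le j\le k$ with $f(j)=i$. Define types and terms by downward induction. Let $A_i$ have argument types $(A_j)_{j\in J_i}$ and result type $\bot$. Take variables $x_j:A_j$, let $S_k$ be a free variable of type $\bot$, and put
\[
S_i=\lambda (x_j)_{j\in J_i}.\;x_{i+1}\,(S_j)_{j\in J_{i+1}}\;:\;A_i\qquad(i<k).
\]
The terms enclosing $S_i$, itself included, are the $S_j$ with $j\in W_i$. Since $f(i+1)\in W_i$, the variable $x_{i+1}$ lies in the scope of its binder. Since $|W_i|\le b_i$ and $\delta(i)\le d$, the game situation $S_0\,(S_j)_{j\in J_0}$ meets the constraints. Its head linear reduction substitutes $S_i$ for $x_i$ for $i=1,\dots,k$ in turn.
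\end{proof}

For an arbitrary term $S$, let $g$ be the largest level of the type of a subterm. Let $h$ be its height, where $h(x)=1$, $h(\lambda x.S)=h(S)$ and $h(SU)=\max(h(S),h(U))+1$. Section~4.3 of \cite{c11} translates $S$ into a game situation whose head linear reduction is at least as long. Its head has B\"ohm height at most $h+g+1$, and its arguments are $\eta$-long identities on types of level at most $g$. The bound derived there is $2_g^{(h+g+1)(g+1)}$. With the same translation, we can remove $g$ from the top exponent.

\begin{corollary}
If $g\geq1$, the head linear reduction of $S$ has at most $2_g^{h+3}$ steps.
\end{corollary}

\begin{proof}
The identities have B\"ohm height at most $g+1$ and types of level at most $g+1$. So the length is at most $N_{g+2}(h+g+1,g+1)$. For $g=1$ this is $2^{h+3}-1$. For $g\geq2$, Theorem~\ref{tower} applies with $q=2$ and $X+3\le2^{h+1}+4\le2^{h+3}$.
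\end{proof}

\section{Conclusion \& future work}

Raising both sizes and the depth by one acts on optimal plans through a single explicit operation, and this determines the longest interaction for all values of the parameters. It also explains the shape of the answer: each further exponential costs one unit of size to both players, as well as one unit of depth.

Two refinements lie outside our results. The extremal $\lambda$-terms have very wide types, so we have not determined the maximum for innocent strategies on a fixed arena, or for terms of a given length. It would also be interesting to know whether plans can give exact values when the backtracking levels of \cite{aschieri} are prescribed together with the sizes.

\appendix

\section{Growth estimates}

Put $L_d(w)=N(\ch_d(w))+1$, so that $L_d(n,p)=N_d(n,p)$. Let $w$ have length $h\geq2$, and let $w_i$ be its suffix of length $i$. Proposition~\ref{chains} and Lemma~\ref{spine} give, for $d\geq1$,
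\begin{equation}\label{sum}
L_{d+1}(w+1)=2+\sum_{i=2}^h\bigl(2|T_d(w_i)|-1\bigr).
\end{equation}

Let $\nu(t)$ count the leaves of $t$ that are left children, so $\nu(t)\geq1$ unless $t$ is a leaf. Let $\pi(t)$ be the product of $k+2$ over all leaves $\lf k$ of $t$, so $\pi(t)=2^{|t|}$ for plain $t$.

\begin{lemma}\label{count}
For all plans $t$ and $K$,
\[
\alpha(t)\geq2^{\nu(t)},\qquad |E(t,K)|+1\le\pi(t)(|K|+1).
\]
If $K$ is not a leaf, then $\nu(E(t,K))=\alpha(t)\nu(K)$.
\end{lemma}

\begin{proof}
All three claims are proved by induction on $t$. For the first, $\alpha(\nd lr)$ is at least $\alpha(l)\alpha(r)$, and at least $2\alpha(r)$ when $l$ is a leaf. For the third, no lifting is a leaf, so $\nu(E(\nd lr,K))=(\alpha(l)+1)\,\nu(E(r,K))$.

We strengthen the second to $|E(t,K)|+|K|+1\le\pi(t)(|K|+1)$. For $t=\lf k$, the left side is $(k+2)|K|+2$, as required. For $t=\nd lr$ and $K'=E(r,K)$,
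\begin{align*}
|E(t,K)|+1&=|E(l,K')|+|K'|+1\le\pi(l)(|K'|+1)\\
&\le\pi(l)\bigl(\pi(r)(|K|+1)-|K|\bigr)\le\pi(t)(|K|+1)-|K|.\qedhere
\end{align*}
\end{proof}

\begin{lemma}[Growth lemma]\label{growth}
Let $d\geq2$ and $j\geq0$, and let $w$ be positive of length $h\geq2$. Then
\[
2_j^{\nu(T_d(w))}<L_{d+j+1}(w+j+1)\le2_j^{L_{d+1}(w+1)}.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{count} gives $\nu(T_{d+1}(w+1))\geq\alpha(T_d(w))\geq2^{\nu(T_d(w))}$. Iterating this and then applying \eqref{sum} proves the lower bound.

For the upper bound it suffices to show that $L_{d+2}(w+2)\le2^{L_{d+1}(w+1)}$. Put $s_i=|T_d(w_i)|$ and $s=s_1+\dots+s_h$. Since $s_1\geq2$, we have $|T_{d+1}(w_1+1)|+1=s_1+2\le2^{s_1}$. Lemma~\ref{count} then gives $|T_{d+1}(w_i+1)|+1\le2^{s_1+\dots+s_i}$ for every $i$. So $L_{d+2}(w+2)\le2^{s+2}$ by \eqref{sum}. On the other hand $s_2>s_1$ by Lemma~\ref{spine}, so \eqref{sum} gives $L_{d+1}(w+1)\geq s+2$.
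\end{proof}

\begin{proof}[Proof of Theorem~\ref{tower}]
For $q\geq2$, the recursion \eqref{rec} gives $\alpha_i^q\le\alpha_{i+1}$ and $1+\alpha_{i+1}\le(1+\alpha_i)^q$. So the intervals
\[
\bigl[\,q^{-i}\log\alpha_i,\ q^{-i}\log(1+\alpha_i)\,\bigr]
\]
are nested. Their lengths are at most $q^{-i}$, so $\kappa_q$ exists and is their common point. The cases $i=0$ and $i=1$ give $1-1/q<\kappa_q\le1$. In general,
\begin{equation}\label{kappa}
\kappa_q q^i-1\le\log\alpha_i\le\kappa_q q^i .
\end{equation}

Put $\gamma_i=\beta_i/\alpha_i$. By \eqref{rec},
\[
\gamma_{i+1}=\gamma_i+\frac{x_i+\gamma_i(x_i-1)}{(x_i+1)\alpha_i},
\qquad\text{so}\qquad
1+\gamma_{i+1}\le(1+\gamma_i)\Bigl(1+\frac1{\alpha_i}\Bigr).
\]
We have $\alpha_0=1$, $\alpha_1\geq3$, $\alpha_2\geq15$, and $\alpha_{i+1}\geq17\alpha_i$ for $i\geq2$. Hence $\sum_{i\geq2}1/\alpha_i<1/14$, and $1+\gamma_i\le2\cdot2\cdot\frac43\cdot\exp(1/14)<6$. Thus $\beta_i<5\alpha_i$, and Corollary~\ref{small} gives
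\[
L_4(i+2,q+1)\le(2q+12)\alpha_i\le8q\alpha_i .
\]
Also $\nu(T_3(i+1,q))=\alpha_i\,\nu(R_q)=q\alpha_i$ by Lemma~\ref{count}.

Take $i=n-d+2$, and apply the growth lemma at depth $3$ to $w=(i+1,q)$, with $j=d-4$. We obtain
\[
2_{d-4}^{q\alpha_i}\le N_d(n,p)\le2_{d-4}^{8q\alpha_i},
\]
and \eqref{kappa} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Every agent under consideration embeds in $\ch_d(m^{\times h})$, which is itself such an agent and has $h$ nodes. The equality follows from Lemma~\ref{embedding} and Proposition~\ref{chains}.

For $k\geq1$ put $r_i=T_1(k^{\times i})$. Then $r_1=\lf k$ and $r_{i+1}=V_k(r_i)$, so
\begin{align*}
\alpha(r_1)&=k+1,& \alpha(r_{i+1})&=(1+\alpha(r_i))^k,\\
\pi(r_1)&=k+2,& \pi(r_{i+1})&=2\pi(r_i)^k .
\end{align*}

\emph{The case $3\le d<m$.} Take $k=m-d+1\geq2$. By Lemma~\ref{count},
\[
\nu\bigl(T_2((k+1)^{\times h})\bigr)\geq\alpha(r_h)\geq(k+2)^{k^{h-1}}=2^Y .
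\]
Induction gives $2\pi(r_i)\le(2k+4)^{k^{i-1}}$. By Lemma~\ref{count} again,
\[
|T_2((k+1)^{\times i})|+1\le(k+3)\,\pi(r_2)\cdots\pi(r_i)\le(2k+4)^{1+k+\dots+k^{i-1}}.
\]
Since $1+k+\dots+k^{h-1}\le2k^{h-1}-1$, equation \eqref{sum} yields
\[
L_3((k+2)^{\times h})\le4(2k+4)^{2k^{h-1}-1}\le(k+2)^{4k^{h-1}}=2^{4Y}.
\]
Apply the growth lemma at depth $2$ to $w=(k+1)^{\times h}$, with $j=d-3$.

\emph{The case $3\le m\le d$.} By induction on $m\geq0$ and then on $h$, the plan $T_d(m^{\times h})$ is the same for all $d>m$. Hence $G_m(m,h)\le G_d(m,h)\le G_{m+1}(m,h)$.

For $k=1$ we have $\alpha(r_i)=i+1$, so $\nu(T_2(2^{\times h}))=(h+1)!$. The growth lemma at depth $2$, with $w=2^{\times h}$ and $j=m-3$, gives the lower bound for $G_m(m,h)$.

Next, $T_2(1)=R_1$ and $T_2(1^{\times(i+1)})=\nd{T_2(1^{\times i})}{\lf0}$. So $T_2(1^{\times i})$ has $\alpha=i+1$ and $\beta=(i+1)(i+2)/2$. By \eqref{affine}, the numbers $y_i=|T_3(2^{\times i})|$ satisfy $y_1=3$ and $y_i=(i+1)y_{i-1}+(i+1)(i+2)/2$. Therefore
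\[
\frac{y_i}{(i+1)!}\le\frac32+\sum_{j\geq2}\frac{j+2}{2\cdot j!}<4,
\]
and \eqref{sum} gives $L_4(3^{\times h})\le16(h+1)!$. The growth lemma at depth $3$, with $w=2^{\times h}$ and $j=m-3$, gives the upper bound for $G_{m+1}(m,h)$.
\end{proof}

The remaining values can be read from the definition of $T_1$ and from \eqref{sum}. They are $G_1(m,h)=h-1$, $G_d(1,h)=h$ for $d\geq2$, $G_d(2,h)=(h+1)^2-3$ for $d\geq3$, and
\[
G_2(m,h)=2-h+2\sum_{i=2}^h\sum_{j=0}^{i-1}(m-1)^j\qquad(m\geq2).
\]

\end{document}
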